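\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Pic}{{\rm Pic}\,}
\newcommand{\U}{{\mathbb U}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sZ}{{\mathcal Z}}
\numberwithin{equation}{section}

\begin{document}

\title[Homogeneous bundles on hypersurfaces]
{Strong stability of homogeneous bundles on hypersurfaces of arbitrary degree}
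\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14J60, 14L30, 14G17}

\begin{abstract}
Let $\W_\tau$ be the homogeneous bundle on $\bP^n_k$, $n\geq 3$, given by an
irreducible representation of $GL(n)$. We show that it is strongly stable on
every normal hypersurface of degree $d\geq 2$, unless $d$ lies in an explicit
interval around a power of the characteristic. For $n\geq 4$ we find all the
smooth hypersurfaces on which strong stability, or strong semistability,
fails. For odd $n\geq 5$ this gives the exact set of exceptional degrees prime
to the characteristic.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the following question. On which hypersurfaces of
$\bP^n_k$ does an irreducible homogeneous bundle stay stable under all
Frobenius pull backs?

\begin{notation}\label{n1}
The field $k$ is algebraically closed of characteristic $p\geq 0$, and
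$n\geq 3$. The letter $q$ denotes a power $p^e$, $e\geq 0$, with $q=1$ if
$p=0$. For an irreducible representation $\tau:GL(n)\to GL(W)$, we write
$\W_\tau$ for the bundle on $\bP^n_k$ associated to $\sT_{\bP^n_k}(-1)$ by
$\tau$. Up to twists, these are all the irreducible homogeneous bundles.

Stability means slope stability for $\sO(1)$. A bundle is \emph{strongly
(semi)stable} if its Frobenius pull backs $F^{e*}$, $e\geq 0$, are all
(semi)stable. For $p=0$ this just means (semi)stable. For $q>1$ we put
$$I_n(q)=\left[\frac{n+1}{n}\Bigl(q-\frac{q-n}{n-1}\Bigr),\
\frac{n+1}{n}\,q\right].$$
This interval is empty if $q<n$, and the intervals for different powers of $p$
are disjoint.
\end{notation}

Mehta and Trivedi \cite[Theorem 1.2]{MT} proved that $\W_\tau$ is strongly
semistable on every smooth quadric if $p\neq 2$, and on every smooth cubic if
$p\neq 3$. Our main result treats all degrees and all characteristics.

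\begin{thm}\label{t1}
Let $X=\{f=0\}\subset\bP^n_k$ be a smooth hypersurface of degree $d\geq 2$.
If $n=3$, assume that $\sO_X(1)$ generates $\Pic X$.
\begin{enumerate}
\item If $d$ lies in none of the intervals $I_n(q)$, then $\W_\tau|_X$ is
strongly stable. If $d$ is an interior point of none of them, then
$\W_\tau|_X$ is strongly semistable.
\item Let $d\in I_n(q)$ and $\dim W>1$. Then $\W_\tau|_X$ fails to be strongly
stable if and only if $f$ divides a nonzero form
$$a_0x_0^q+\cdots+a_nx_n^q\qquad\mbox{with}\quad \deg a_i\leq q/n.$$
It fails to be strongly semistable if and only if $f$ divides such a form with
$\deg a_i<q/n$.
\end{enumerate}
\end{thm}

With a longer interval, we can allow singularities and any Picard group.

\begin{thm}\label{t2}
Let $X\subset\bP^n_k$ be a normal hypersurface of degree $d\geq 2$. Then
$\W_\tau|_X$ is strongly stable, unless some $q>1$ satisfies
\begin{equation}\label{e1}
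\frac{n-2}{n}\,q+3\leq d\leq\frac{n}{n-1}\,q.
\end{equation}
It is strongly semistable, unless some $q>1$ satisfies both inequalities
strictly.
\end{thm}

The exceptions do occur.

\begin{thm}\label{t3}
Let $q>1$ and $\dim W>1$.
\begin{enumerate}
\item Let $d\in I_n(q)$. Assume either that $d>q$, or that $n$ is odd and
$p\nmid d$. Then there is a smooth hypersurface of degree $d$ on which
$\W_\tau$ is not strongly stable. If $d$ is an interior point, there is one on
which $\W_\tau$ is not strongly semistable.
\item If $q-2q/n^2+3\leq d\leq q$, there is a smooth hypersurface of degree
$d$ on which $\W_\tau$ is not strongly semistable.
\item If $q+2\leq d\leq n(q-1)/(n-1)$, there is a normal hypersurface of
degree $d$, smooth if $n=3$, on which $\W_\tau$ is not strongly semistable.
\end{enumerate}
\end{thm}

So for odd $n\geq 5$ and $p\nmid d$, the conditions on $d$ in
Theorem~\ref{t1}(1) are necessary as well as sufficient. For example, if $n=5$
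and $p=101$, the degrees $2\leq d\leq 9182$ in which some smooth hypersurface
is exceptional are exactly $93,\ldots,121$. The degrees for which we cannot
decide whether an exceptional hypersurface exists are described in
Remark~\ref{open}.

It follows that, in every characteristic, $\W_\tau$ is strongly stable on all
smooth hypersurfaces with $2\leq d\leq n$, and strongly semistable on all
those with $d=n+1$. For $n\geq 4$ it is strongly stable on a Zariski open
dense set of hypersurfaces of each degree $d\geq 2$ (Corollary~\ref{c1}). The
case $d=2$, together with Corollary~\ref{c2}, answers affirmatively, for
$n\geq 3$, both questions of \cite[Remark 5.5]{MT}.

We mention the closest earlier results besides \cite{MT}. Over $\mathbb C$,
Biswas, Chaput and Mourougane \cite[Corollary C]{BCM} proved that
$\Omega_{\bP^n}$ is stable on every smooth hypersurface of degree at least
$2$, other than the plane conic. In characteristic $p$, Langer \cite{L1}
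proved a restriction theorem for strong semistability which applies to very
general hypersurfaces of large degree. Brenner \cite{Br} showed, using Fermat
curves, that no such theorem holds for all smooth hypersurfaces of large
degree. Recently Langer \cite{L2} proved that a bundle with stable symmetric
square, on a simply connected complex projective manifold of dimension at
least two, has strongly stable reduction modulo almost all primes. There the
variety is fixed and the excluded primes are not specified.

The plan is as follows. In Section~2 we consider relations $\sum a_ix_i^q=0$
on $X$, and bound their degrees by means of the generic plane section. In
Section~3 we prove that a relation of degree at most $q/n$ is the only
obstruction to the strong stability of $\W_\tau|_X$, whatever $\tau$ may be.
In Section~4 we bound the degree of such a relation on a smooth hypersurface,
and construct examples. The theorems are deduced in Section~5.

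\section{Some general facts about plane sections}

In this section and the next, $X=\{f=0\}\subset\bP^n_k$ is a normal
hypersurface of degree $d\geq 2$. We put $\sE=\sT_{\bP^n_k}(-1)|_X$ and
$\sE_q=F^{e*}\sE$. The Euler sequence gives
\begin{equation}\label{euler}
0\longrightarrow\sO_X(-q)\xrightarrow{(x_0^q,\ldots,x_n^q)}\sO_X^{n+1}
\longrightarrow\sE_q\longrightarrow 0.
\end{equation}

\subsection{The generic plane section}
The planes of $\bP^n_k$ through a point $x\in X$ correspond to the
$2$-dimensional subspaces of the fibre $\sE_x$. So the variety $Y$ of pairs
(point of $X$, plane through it) is the Grassmann bundle ${\rm Gr}(2,\sE)$.
Let $k'$ be an algebraic closure of the function field of the Grassmannian of
planes, let $\Pi\subset\bP^n_{k'}$ be the generic plane, and let
$C=X_{k'}\cap\Pi$.

The generic point of $C$ maps to the generic point of $Y$. For dimension
reasons, $C$ misses every closed subset of $Y$ of codimension at least $2$. In
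particular it misses the singular locus of $X$, and by Bertini's theorem it is
a smooth plane curve of degree $d$. We have an exact sequence
\begin{equation}\label{plane}
0\longrightarrow\sE'\longrightarrow\sE|_C\longrightarrow\sO_C^{n-2}
\longrightarrow 0,\qquad \sE'=\sT_\Pi(-1)|_C,
\end{equation}
and we write $\sE'_q=F^{e*}\sE'$.

The degree of a torsion free sheaf on $X$ is that of its restriction to $C$.
\emph{We divide all degrees of sheaves on $X$ and $C$ by $d$.} Thus
$\deg\sO_X(1)=1$, $\deg\sE_q=\deg\sE'_q=q$ and $\deg\omega_C=d-3$.

\subsection{Relations}

\begin{definition}
A \emph{relation of level $q$} on $X$ is a point
$a=(a_0:\cdots:a_n)\in\bP^n(k(X))$ such that $\sum a_ix_i^q=0$. By
(\ref{euler}), this is the same as a hyperplane in the generic fibre of
$\sE_q$, or a torsion free quotient $\sE_q\to\sN$ of rank one. The
\emph{degree} of the relation is $\delta=\deg\sN$. The relation is
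\emph{primitive} if $q>1$ and the ratios $a_i/a_j$ are not all $p$-th powers
in $k(X)$.
\end{definition}

If the $a_i$ are forms of degree $t$, then $\sN$ is the subsheaf of $\sO_X(t)$
which they generate, so $\delta\leq t$. If $q>1$ and $a$ is not primitive,
then taking $p$-th roots gives a relation of level $q/p$ and degree
$\delta/p$.

\begin{lemma}\label{onto}
For any relation, the map $\sE'_q\to\sN|_C$ is surjective.
\end{lemma}

\begin{proof}
Outside a closed subset of codimension at least $2$, the variety $X$ is smooth
and $\sN$ is invertible. At such a point $x$, the kernel of
$(\sE_q)_x\to\sN_x$ is the Frobenius twist $H_x^{(q)}$ of a hyperplane
$H_x\subset\sE_x$. The subspaces contained in $H_x$ have codimension $2$ in
${\rm Gr}(2,\sE_x)$. So surjectivity fails only in codimension at least $2$ on
$Y$.
\end{proof}

The next proof uses two familiar devices. One is the elementary transformation
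from Bogomolov's restriction theorem (see \cite[\S 7.3]{HL}). The other is the
canonical connection on a Frobenius pull back (compare \cite{MR}).

\begin{lemma}\label{bounds}
A relation of level $q$ and degree $\delta$ satisfies
\begin{enumerate}
\item $\delta d\geq q(d-q)$, and
\item $2\delta\geq q-d+3$, if it is primitive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $\delta\geq 0$, we may assume $b=d-q>0$. Let $\sA$ be the kernel of the
surjection $F^{e*}(\sT_\Pi(-1))\to\sN|_C$. It is a rank two bundle on $\Pi$
with
$$c_1(\sA)=-b,\qquad c_2(\sA)=q^2-qd+\delta d.$$
We must show that $c_2(\sA)\geq 0$. Let $j$ be the least integer with
$H^0(\sA(j))\neq 0$. The Euler sequence on $\Pi$ shows that $j\geq 0$. A
nonzero section of $\sA(j)$ has finitely many zeros, so
$$0\leq c_2(\sA(j))=c_2(\sA)-j(b-j).$$
This suffices if $j\leq b$. If $j>b$, then $h^0(\sA)=0$ and
$h^2(\sA)=h^0(\sA(b-3))=0$. Hence
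$0\geq\chi(\sA)=2+b(b-3)/2-c_2(\sA)$, and $c_2(\sA)>0$.

(2) Let $\sK=\ker(\sE_q\to\sN)$. On the open set where $X$ is smooth and $\sN$
is invertible, the canonical connection of $\sE_q$ induces a linear map
$$s:\sK\longrightarrow\Omega_X\otimes\sN,\qquad
(v_0,\ldots,v_n)\longmapsto\sum a_i\,dv_i=-\sum v_i\,da_i.$$
It vanishes only if all $d(a_i/a_j)$ vanish, so $s\neq 0$. By
Lemma~\ref{onto}, the kernel $\sM$ of $\sE'_q\to\sN|_C$ is a line bundle of
degree $q-\delta$. It is enough to show that the map
$\sM\to\omega_C\otimes\sN|_C$ induced by $s$ is nonzero, for then
$q-\delta\leq d-3+\delta$.

Let $x\in X$ be general, and let $T_x\subset\sE_x$ be the hyperplane tangent
to $X$. We have $T_x\neq H_x$, because the relation with
$a_i=(\partial f/\partial x_i)^q$ is not primitive. View $s_x$ as a nonzero
bilinear form on $T_x\times H_x^{(q)}$. For general lines $t\subset T_x$ and
$h\subset H_x$ we have $s_x(t,h^{(q)})\neq 0$, and the subspace $V=t+h$
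satisfies $V\cap T_x=t$ and $V\cap H_x=h$. Therefore
$s_x(V\cap T_x,(V\cap H_x)^{(q)})\neq 0$ for $(x,V)$ in a nonempty open subset
of $Y$. At the generic point of $C$ this is the required statement.
\end{proof}

\begin{cor}\label{prim}
Suppose that $X$ has a relation with $\delta\leq q/n$. Then it has a primitive
relation with the same ratio $\delta/q$. The level of this primitive relation
satisfies $(\ref{e1})$, with strict inequalities if $\delta<q/n$.
\end{cor}

\begin{proof}
Take $p$-th roots until the relation is primitive or of level $1$. Level $1$
is impossible, since Lemma~\ref{bounds}(1) would give
$\delta\geq(d-1)/d>1/n$. Now put $\delta\leq q/n$ in the two inequalities of
Lemma~\ref{bounds}.
\end{proof}

\section{Stability of $\W_\tau$ on a normal hypersurface}

\begin{proposition}\label{crit}
Let $\dim W>1$. Then $\W_\tau|_X$ is strongly stable if and only if every
relation on $X$ satisfies $\delta>q/n$. It is strongly semistable if and only
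if every relation satisfies $\delta\geq q/n$. In particular, neither property
depends on $\tau$.
\end{proposition}

The proof rests on two lemmas. In both, $U$ is a finite dimensional rational
$GL(n)$-module on which a scalar matrix $t$ acts by $t^m$. For a weight
$\nu=(\nu_1,\ldots,\nu_n)$ of $U$ we put $\bar\nu_i=\nu_i-m/n$, so that
$\sum\bar\nu_i=0$.

\begin{lemma}\label{flag}
Let $K\supset k$ be a perfect field, and let $v\in U\otimes K$ span a line
which is not $GL(n)$-stable. Let $K'\supset K$ be algebraically closed, and
let $g\in GL(n,K')$ have columns $g_1,\ldots,g_n$. Assume that the point
$\langle g_1,g_2\rangle$ of ${\rm Gr}(2,n)$ is generic over $K$. Let
$\beta\geq\alpha>0$ with $\alpha+\beta=1$, and suppose that
\begin{equation}\label{wt}
\beta\bar\nu_1+\alpha\bar\nu_2\geq 0\quad
\mbox{for every weight $\nu$ occurring in $g^{-1}v$.}
\end{equation}
Then $\alpha\leq 1/n$, and $g_1$ lies in a hyperplane defined over $K$. If all
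the inequalities $(\ref{wt})$ are strict, then $\alpha<1/n$.
\end{lemma}

\begin{proof}
Let $G_i=\langle g_1,\ldots,g_i\rangle$. Condition (\ref{wt}), strict or not,
depends only on $G_1\subset G_2$, because $\beta\geq\alpha\geq 0$. After
enlarging $K'$, we may therefore assume that the partial flag
$G_2\subset G_3\subset\cdots\subset G_n$ is generic over $K$.

\smallskip
\noindent\emph{Step 1: a divisor on the flag variety.}
Let $U'\subset U\otimes K$ be the submodule generated by $v$, and let
$\lambda$ be its least weight in the lexicographic order. The weights of $U'$
are invariant under permutations. Hence $\lambda_1\leq\cdots\leq\lambda_n$,
and
\begin{equation}\label{lex}
\mbox{a weight $\nu$ of $U'$ with $\nu_1=\lambda_1$ has
$\nu_i\geq\lambda_2$ for all $i\geq 2$.}
\end{equation}
Put $u=-\bar\lambda_1$ and $w=\bar\lambda_2$. Since $SL(n)$ acts nontrivially
on $U'$, so does its diagonal torus, and hence $u>0$. Also $(n-1)w\leq u$. As
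$n\geq 3$, it follows that $w<u$.

Choose a nonzero linear form $\xi$ on $U'$ which kills all weight spaces other
than that of $\lambda$. Define a function on $GL(n)_K$ by
$\varphi(h)=\xi(h^{-1}v)$. It is nonzero, because $v$ generates $U'$. The
positive roots raise weights lexicographically, so
$\varphi(hb)=\lambda(b)^{-1}\varphi(h)$ for upper triangular $b$. Thus
$\varphi$ is a nonzero section of a line bundle on the variety ${\rm Fl}_K$ of
full flags.

\smallskip
\noindent\emph{Step 2: the bound on $\alpha$.}
Let $\ell\subset{\rm Fl}_{K'}$ be the projective line obtained by moving $G_1$
inside $G_2$ and fixing the other $G_i$. Our line bundle has degree
$\lambda_2-\lambda_1=u+w$ on $\ell$, and $\varphi|_\ell\neq 0$ by genericity.
Let $j\leq u+w$ be the order of vanishing of $\varphi|_\ell$ at the flag
$G_\bullet$. The coefficient of $t^j$ in $\varphi(g_1+tg_2,g_2,\ldots,g_n)$ is
a linear function of the component of $g^{-1}v$ of weight
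$(\lambda_1+j,\lambda_2-j,\lambda_3,\ldots,\lambda_n)$. So this weight occurs
in $g^{-1}v$, and (\ref{wt}) gives $\beta(j-u)+\alpha(w-j)\geq 0$. That is,
$$(\beta-\alpha)(j-u)\geq\alpha(u-w)>0.$$
Hence $j>u$. Since $j\leq u+w$ and $w<u$, we get
\begin{equation}\label{half}
w>0,\qquad 2j>u+w.
\end{equation}
Moreover $(\beta-\alpha)w\geq\alpha(u-w)$, so
$\beta w\geq\alpha u\geq(n-1)\alpha w$. This says that $\alpha\leq 1/n$. The
inequality is strict if (\ref{wt}) is strict.

\smallskip
\noindent\emph{Step 3: the hyperplane.}
Let $\nu$ be a weight of $U'$ with $\nu_1=\lambda_1$. By (\ref{lex}) we have
$\bar\nu_2\leq u-(n-2)w<u$, so $\beta\bar\nu_1+\alpha\bar\nu_2<0$. Therefore
$g^{-1}v$ lies in the sum of the weight spaces with $\nu_1>\lambda_1$. This
sum is killed by $\xi$, and is preserved by the stabiliser of the first
coordinate line. Hence $\varphi$ vanishes on the whole fibre over $G_1$ of the
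projection $\pi:{\rm Fl}\to\bP^{n-1}$.

Let $\eta\in{\rm Fl}_K$ be the image of $G_\bullet$. It lies over the generic
point of the variety of partial flags $G_2\subset G_3\subset\cdots$, so it has
codimension at most one. As $\varphi$ vanishes at $\eta$, it is the generic
point of a component $D$ of ${\rm div}\,\varphi$, and it lies on no other
component. Let $Z\subset\bP^{n-1}_K$ be the closure of $\pi(\eta)$. We have
just seen that $\varphi$ vanishes on the irreducible set
$\pi^{-1}(Z)\supset D$. Hence $D=\pi^{-1}(Z)$, and $Z$ is a hypersurface, say
of degree $c$.

Since $K$ is perfect, $Z$ is geometrically reduced. So the generic line
$\pi(\ell)$ meets $Z$ transversally, in $c$ points. It follows that $D$ has
multiplicity $j$ in ${\rm div}\,\varphi$, and that $cj\leq u+w$. By
(\ref{half}), $c=1$.
\end{proof}

We shall use the following theorem of Ramanan and Ramanathan
\cite[Theorems 3.18 and 3.23]{RR}, on curves only. Let a strongly semistable
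bundle of rank $r$ be given on a smooth projective curve, together with a
$GL(r)$-module on which the scalars act by a single character. Then the
associated bundle is semistable.

\begin{lemma}\label{line}
Let $\U$ be the bundle on $X$ associated to $\sE$ and $U$; its slope is $m/n$.
Let $\sL\subset\U$ be a subsheaf of rank one whose generic fibre is not
$GL(n)$-stable. If $\deg\sL\geq m/n$, then $X$ has a relation with
$\delta\leq q/n$. If $\deg\sL>m/n$, then it has one with $\delta<q/n$.
\end{lemma}

\begin{proof}
Fix a basis of the generic fibre of $\sE$; it gives one for every $\sE_q$. Let
$K$ be the perfect closure of $k(X)$, and $K'$ an algebraic closure of
$k'(C)$. The generic fibre of $\sE'_q$ is a point of ${\rm Gr}(2,n)(K')$. It
is generic over $K$: for $q=1$ this holds by construction, and Frobenius pull
back raises the Pl\"ucker coordinates to the $q$-th power. Let
$v\in U\otimes k(X)$ span the generic fibre of $\sL$.

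Suppose first that $\sE'$ is strongly semistable. The sequence (\ref{plane})
gives a filtration of $\U|_C$, whose $i$-th step corresponds to the weights
with $\nu_1+\nu_2\geq i$. The $i$-th graded piece is associated to $\sE'$ and
a $GL(2)$-module on which the scalars have weight $i$. So it is semistable of
slope $i/2$. Hence $\sL|_C$ lies in the step given by the weights with
$(\nu_1+\nu_2)/2\geq m/n$. This is (\ref{wt}) with $\alpha=\beta=1/2$, for any
basis $g$ adapted to $\sE'$. Lemma~\ref{flag} then gives $1/2\leq 1/n$, which
is false.

Therefore some $\sE'_q$ has a line subbundle $\sM$ of degree $q\beta$ with
$\beta>1/2$. The quotient $\sE'_q/\sM$ is globally generated, of degree
$q\alpha$ with $\alpha=1-\beta$. If it were trivial, the $q$-th powers of the
coordinates of $\Pi$ would be linearly dependent on $C$, and $C$ would be a
line. So $\alpha>0$.

The bundle $F^{e*}\U$ is associated to $\sE_q$ and to the conjugate of $U$ by
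the automorphism $c\mapsto c^q$ of $k$. This module has the same weights as
$U$. The generic fibre of $F^{e*}\sL$ is spanned by the conjugate of $v$, so
it is not $GL(n)$-stable. Complete $\sM\subset\sE'_q$ to a full flag of
$\sE_q|_C$ by using trivial subbundles of $\sO_C^{n-2}$. Then $F^{e*}\U|_C$ is
filtered by line bundles, a weight $\nu$ contributing the degree
$$q(\beta\nu_1+\alpha\nu_2)=qm/n+q(\beta\bar\nu_1+\alpha\bar\nu_2).$$
The weights for which this number is at least $q\deg\sL$ define a subbundle.
The quotient is filtered by line bundles of degree less than $q\deg\sL$, so
the subbundle contains $F^{e*}\sL|_C$. Thus (\ref{wt}) holds for a basis $g$
adapted to the flag, and it holds strictly if $\deg\sL>m/n$.

By Lemma~\ref{flag} we have $\alpha\leq 1/n$, respectively $\alpha<1/n$, and
the generic fibre of $\sM$ lies in a hyperplane defined over $K$. A further
Frobenius pull back does not change $\alpha$, so we may assume that this
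hyperplane is defined over $k(X)$. It is then a relation $\sE_q\to\sN$ which
kills $\sM$. Lemma~\ref{onto} gives $\sN|_C\simeq\sE'_q/\sM$, so
$\delta=q\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
Suppose that some $F^{e*}\W_\tau|_X$ is not stable (respectively, not
semistable). It is associated to $\sE$ by a Frobenius twist of $\tau$, which
is again irreducible, so we may take $e=0$. Let $\sA\subset\W_\tau|_X$ be a
subsheaf of rank $0<r<\dim W$ which violates stability (respectively,
semistability). Take $U=\wedge^rW$ and $\sL=(\wedge^r\sA)^{\vee\vee}$. The
generic fibre of $\sL$ is not $GL(n)$-stable, because $W\otimes k(X)$ is
irreducible. Lemma~\ref{line} gives a relation with $\delta\leq q/n$
(respectively, $\delta<q/n$).

Conversely, a relation reduces the structure group of $\sE_q$, outside
codimension two, to the stabiliser of the span of the first $n-1$ basis
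vectors. Let $\gamma$ be the least value of $\bar\nu_n$ on the weights of $W$.
Since $\dim W>1$ we have $\gamma<0$. The weights with $\bar\nu_n=\gamma$ span
a proper submodule for this stabiliser. It defines a subsheaf $\sA$ of
$F^{e*}\W_\tau|_X$, and
$$\mu(\sA)-\mu(F^{e*}\W_\tau|_X)
=\gamma\Bigl(\delta-\frac{q-\delta}{n-1}\Bigr)
=\frac{-\gamma\,(q-n\delta)}{n-1}.$$
This is nonnegative if $\delta\leq q/n$, and positive if $\delta<q/n$.
\end{proof}

\section{Stability of $\sT_{\bP^n_k}$ on a smooth hypersurface}

We now look more closely at the rank one quotients of $\sE_q$ when $X$ is
smooth. Write $\bP=\bP^n_k$. We use the following part of Bott's formula,
which is valid in every characteristic (see \cite[\S 4]{MT}): for $0<i<n$, the
group $H^i(\bP,\Omega^m_{\bP}(t))$ vanishes unless $i=m$ and $t=0$.

\subsection{The degree of a primitive relation}

\begin{lemma}\label{van}
Let $X\subset\bP$ be a smooth hypersurface of degree $d\geq 3$. Then
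\begin{enumerate}
\item $H^i(X,\Omega_X(t))=0$ if $i<n-2$ and $t<0$;
\item $H^{n-2}(X,\Omega_X(t))=0$ if $t<n+1-(n-1)d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The groups $H^i(\Omega_{\bP}(t))$ and $H^{i+1}(\Omega_{\bP}(t-d))$ vanish,
so $H^i(\Omega_{\bP}(t)|_X)=0$. Also $H^{i+1}(\sO_X(t-d))=0$. Now use the
conormal sequence.

(2) The sequences
$0\to\Omega_X^{m-1}(-d)\to\Omega^m_{\bP}|_X\to\Omega^m_X\to 0$ splice to a
resolution
$$0\to\Omega_X\to\Omega^2_{\bP}(d)|_X\to\Omega^3_{\bP}(2d)|_X\to\cdots\to
\Omega^n_{\bP}((n-1)d)|_X\to 0.$$
So if $H^{n-2}(\Omega_X(t))\neq 0$, then
$H^{n-m}(\Omega^m_{\bP}(t+(m-1)d)|_X)\neq 0$ for some $2\leq m\leq n$. For
$m=n$ this says that $t+(n-1)d-n-1\geq 0$. For $m<n$, one of the groups
$$H^{n-m}(\Omega^m_{\bP}(t+(m-1)d)),\qquad
H^{n-m+1}(\Omega^m_{\bP}(t+(m-2)d))$$
is nonzero. By Bott's formula, $t=-(n-2)d/2$ or $t=-(n-3)d/2$. Both numbers
are at least $n+1-(n-1)d$, because $nd/2\geq n+1$.
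\end{proof}

The next proof was suggested by an argument of Bhatt and Singh
\cite[\S 3]{BS}. They differentiate an element of the ideal
$(x_0^q,\ldots,x_n^q)$ and compare degrees with the socle of the Jacobian
ring.

\begin{proposition}\label{key}
Let $X\subset\bP$ be a smooth hypersurface of degree $d\geq 3$ such that
$\sO_X(1)$ generates $\Pic X$. A primitive relation with $2\delta<q$ is given
by forms $a_i$ of degree $\delta$ such that $\sum a_ix_i^q$ is a nonzero
multiple of $f$. It satisfies
\begin{equation}\label{sharp}
\delta\geq d-q\qquad\mbox{and}\qquad 2\delta\geq(n-1)(q-d)+n+1.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sN^{\vee\vee}\simeq\sO_X(\delta)$, so the relation is given by forms
$a_i$ of degree $\delta$, and $f$ divides $\sum a_ix_i^q$. This polynomial is
nonzero, since $\delta<q$. Hence $d\leq q+\delta$.

The expressions $\theta_{ij}=a_i\,da_j-a_j\,da_i$ are global sections of
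$\Omega_X(2\delta)$. They are not all zero, as the relation is primitive.
Since $p$ divides $q$, differentiating the relation gives
$\sum x_i^q\,da_i=0$ in any affine chart of $X$. Therefore
$\sum_ix_i^q\theta_{ij}=0$ for all $j$. In other words, $(\theta_{ij})$ is a
nonzero section of $\sZ\otimes\Omega_X(2\delta)$, where
$\sZ\subset\wedge^2\sO_X^{n+1}$ is the sheaf of $2$-cycles in the Koszul
complex of $x_0^q,\ldots,x_n^q$. This complex is exact, and gives a resolution
$$0\to(\wedge^{n+1}\sO_X^{n+1})(-(n-1)q)\to\cdots\to
(\wedge^3\sO_X^{n+1})(-q)\to\sZ\to 0.$$
Consequently $H^i(\Omega_X(2\delta-(i+1)q))\neq 0$ for some $0\leq i\leq n-2$.
All these twists are negative. By Lemma~\ref{van}, we have $i=n-2$ and
$2\delta-(n-1)q\geq n+1-(n-1)d$.
\end{proof}

\subsection{Hypersurfaces with a relation of small degree}
Divide the variables $x_0,\ldots,x_n$ into blocks of two, with one block of
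size one if $n$ is even.

\begin{lemma}\label{smooth}
Let $2\leq d'<d$. For each block let $f_i$ be a nonzero form of degree $d'$ in
the variables of that block, squarefree if the block has size two. For general
forms $u_i$ of degree $d-d'$, the hypersurface $\sum u_if_i=0$ is smooth.
\end{lemma}

\begin{proof}
If some $f_i(x)\neq 0$, then being singular at $x$ imposes $n+1$ independent
linear conditions on $(u_i)$. Consider next the points $x$ at which all $f_i$
vanish and exactly $j$ blocks of coordinates are nonzero. These blocks have
size two, and such points form a set of dimension $j-1$. The $j$ corresponding
differentials $df_i$ are independent at $x$, and the others vanish. So being
singular at $x$ imposes $j$ independent conditions. In both cases the number
of conditions exceeds the dimension of the set of points.
\end{proof}

\begin{proposition}\label{ex}
Let $q>1$. In each of the following cases there is a hypersurface
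$X\subset\bP$ of degree $d$ with a relation of level $q$, as described.
\begin{enumerate}
\item[(a)] For $d>q$: $X$ is smooth and $\delta\leq d-q$.
\item[(b)] For $2\leq d\leq q$, $n$ odd and $p\nmid d$: $X$ is smooth and
$$2\delta\leq(n-1)(q-d)+n+1.$$
\item[(c)] For $3\leq d\leq q$: $X$ is smooth and $2\delta\leq n(q-d+2)+2$. If
$n$ is odd, then even $2\delta\leq(n-1)(q-d+2)+4$.
\item[(d)] For $d\geq q+2$: $X$ is normal, smooth if $n=3$, and
$$\delta\leq q+2-(q+1)^2/d.$$
\end{enumerate}
\end{proposition}

\begin{proof}
For a block $(x,y)$ put $h_i=x^qy-xy^q$, a product of $q+1$ distinct linear
forms. For a block $(x)$ put $h_i=x^q$.

(a) If $d=q+1$, take the Fermat hypersurface. Otherwise use
Lemma~\ref{smooth} with $d'=q+1$, taking $f_i=h_i$ on blocks of size two and
$f_i=xh_i$ on a block of size one. In both cases $f$ itself has the form
$\sum a_ix_i^q$.

(b), (c) Write $h_i=f_ig_i$, where $f_i$ has degree $d$ in case (b) and $d-1$
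in case (c). Put $f=\sum u_if_i$, where $u_i=1$ in case (b), and $u_i$ is a
general linear form in case (c). In case (b), Euler's formula shows that the
two partial derivatives of the squarefree form $f_i$ vanish together only at
the origin, so $X$ is smooth. In case (c), it is smooth by
Lemma~\ref{smooth}. Now
$$f\prod_jg_j=\sum_iu_i\Bigl(\prod_{j\neq i}g_j\Bigr)h_i.$$
The right side has the form $\sum a_ix_i^q$, where each $a_i$ is a product of
linear forms, hence is nonzero on $X$. The degree of $a_i$ is
$\sum\deg g_j+d-q$. In case (b) we have $\sum\deg g_j=(n+1)(q-d+1)/2$. In case
(c) this sum is $(n+1)(q-d+2)/2$ for odd $n$, and $n(q-d+2)/2+q-d+1$ for even
$n$. The bounds follow.

(d) Let $s=d-q-1$ and
$$f=u_1(x_0^qx_1-x_0x_1^q)+u_2(x_2^qx_3-x_2x_3^q),$$
with $u_1,u_2$ general forms of degree $s$ in $x_0,\ldots,x_3$. By
Lemma~\ref{smooth}, $X$ is a smooth surface or a cone over one, so it is
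normal. The relation $(u_1x_1:-u_1x_0:u_2x_3:-u_2x_2:0:\cdots:0)$ is given by
forms of degree $s+1$. They vanish on the subscheme $u_1=u_2=0$ of $X$, which
meets $C$ in a divisor of length $s^2$. Hence
$\delta\leq s+1-s^2/d=q+2-(q+1)^2/d$.
\end{proof}

\section{Main results}

Line bundles are strongly stable, so we assume $\dim W>1$. By the definition
of $I_n(q)$, we have $d\in I_n(q)$ if and only if
\begin{equation}\label{window}
d-q\leq q/n\qquad\mbox{and}\qquad(n-1)(q-d)+n+1\leq 2q/n.
\end{equation}
Interior points correspond to strict inequalities. For $d\in I_n(q)$ we also
have
\begin{equation}\label{large}
d\geq\frac{(n+1)(n-2)}{n(n-1)}\,q+\frac{n+1}{n-1}>\frac{2q}{n}+1.
\end{equation}
Since $p(n-2)\geq n-1$, the first inequality in (\ref{large}) also shows that
$I_n(pq)$ lies to the right of $I_n(q)$. This is the disjointness asserted in
Notation~\ref{n1}.

\begin{proof}[Proof of Theorem~\ref{t2}]
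Combine Proposition~\ref{crit} and Corollary~\ref{prim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
For $n\geq 4$, the bundle $\sO_X(1)$ generates $\Pic X$ by the
Grothendieck--Lefschetz theorem \cite[XII, Corollaire 3.7]{SGA}. Suppose that
$\W_\tau|_X$ is not strongly stable. By Proposition~\ref{crit} and
Corollary~\ref{prim}, there is a primitive relation of some level $q$ with
$\delta\leq q/n$, and $d>3$. So Proposition~\ref{key} applies. The
inequalities (\ref{sharp}) give (\ref{window}), that is, $d\in I_n(q)$.
Moreover $f$ divides a nonzero form $\sum a_ix_i^q$ with $\deg a_i=\delta$. If
$\W_\tau|_X$ is not strongly semistable, we can take $\delta<q/n$, and then
$d$ is an interior point. This proves (1). As the intervals are disjoint, it
also proves the `only if' parts of (2).

Conversely, let $d\in I_n(q)$, and let $f$ divide a nonzero form
$\sum a_ix_i^q$ with $\deg a_i\leq q/n$. By (\ref{large}) we have
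$\deg a_i<d$, so the $a_i$ do not all vanish on $X$. They define a relation
with $\delta\leq\deg a_i$, and Proposition~\ref{crit} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
We apply Proposition~\ref{crit} to the examples of Proposition~\ref{ex}. Part
(1) follows from (a), (b) and (\ref{window}). In part (2) we have
$q-d+2\leq 2q/n^2-1$, so (c) gives $2\delta\leq 2q/n-n+2<2q/n$. In part (3) we
have
$$d\Bigl(q+2-\frac qn\Bigr)\leq(q-1)\Bigl(q+\frac{2n}{n-1}\Bigr)
\leq(q-1)(q+3)<(q+1)^2,$$
so (d) gives $\delta<q/n$.
\end{proof}

\begin{cor}\label{c1}
Let $X\subset\bP^n_k$ be a smooth hypersurface of degree $d\geq 2$. All the
bundles $\W_\tau|_X$ are strongly stable in each of the following cases:
\begin{enumerate}
\item $d\leq n$;
\item $d=n+1$, and $n$ is not a power of $p$;
\item $p=0$, or $n\geq 4$ and $p\geq 6d/5$, or $n=3$ and $p>3(d-3)$;
\item $n\geq 4$, and $X$ belongs to a certain Zariski open dense subset of the
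space of hypersurfaces of degree $d$.
\end{enumerate}
For $d=n+1$ they are always strongly semistable.
\end{cor}

\begin{proof}
Let $n=3$. Then (\ref{e1}) forces $d\geq 4$ and $q\leq 3(d-3)$. For $d=4$ it
forces $q=3$, with equality on the left. So Theorem~\ref{t2} gives all the
assertions.

Let $n\geq 4$. The left end of a nonempty $I_n(q)$ is at least $n+1$, with
equality only for $q=n$. By (\ref{large}) it also exceeds $5q/6$. So
Theorem~\ref{t1}(1) gives everything except (4) for $d\in I_n(q)$. In that
case let $S=k[x_0,\ldots,x_n]$ and $j=q+\lfloor q/n\rfloor-d$. By
Theorem~\ref{t1}(2), the bundles $\W_\tau|_X$ are strongly stable if and only
if multiplication by $f$,
$$S_j\longrightarrow\bigl(S/(x_0^q,\ldots,x_n^q)\bigr)_{j+d},$$
is injective. Injectivity is an open condition on $f\in S_d$. Since
$d\leq(n+1)q/n$, there is a monomial of degree $d$ with all exponents at most
$\lceil q/n\rceil$. By (\ref{large}) we have $j+\lceil q/n\rceil<q$, so
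multiplication by this monomial is injective. Hence the open set is nonempty.
\end{proof}

\begin{cor}\label{c2}
Let $H$ be a connected semisimple group, and let $\rho:GL(n)\to H$ be a
homomorphism whose image lies in no proper parabolic subgroup. Let $X$ be a
normal hypersurface of degree $d\geq 2$ on which $\sT_{\bP^n_k}$ is strongly
stable, for instance a quadric or a cubic. Then the principal $H$-bundle
induced from $\sT_{\bP^n_k}(-1)|_X$ by $\rho$ is stable.
\end{cor}

\begin{proof}
The image of the scalars is a torus which centralises the image of $\rho$. The
centraliser of a nontrivial torus of $H$ lies in a proper parabolic subgroup,
so $\rho$ is trivial on scalars. Let $P\subset H$ be a maximal parabolic
subgroup, and embed $H/P$ equivariantly in the space of lines of an $H$-module
$U$. A reduction to $P$, defined outside codimension two and violating
stability, gives a rank one subsheaf $\sL\subset\U$ with $\deg\sL\geq 0$. By
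Proposition~\ref{crit} and Lemma~\ref{line} with $m=0$, its generic fibre is
$GL(n)$-stable. So $GL(n)$ has a fixed point on $H/P$ over $k(X)$, and hence
over $k$. This contradicts the hypothesis on $\rho$.
\end{proof}

\begin{remark}
The theorem of \cite{MT} also includes $n=2$, and there too the conditions on
the characteristic can be removed. Lemma~\ref{bounds} holds for a smooth plane
curve $X$, with $C=X$; the last paragraph of its proof is then not needed. For
a conic or a cubic it gives $\delta\geq q/2$ for relations which are primitive
or of level $1$, and hence for all relations. So $\sT_{\bP^2_k}|_X$ is
strongly semistable, and by \cite{RR} so is every $\W_\tau|_X$.
\end{remark}

\begin{remark}\label{open}
For $n\geq 4$, Theorem~\ref{t1} decides the question for each individual
smooth hypersurface. We have not determined, for every degree, whether an
exceptional smooth hypersurface exists.
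\begin{enumerate}
\item For odd $n\geq 5$, at most one degree in each $I_n(q)$ is undecided. By
Proposition~\ref{ex}(a)--(c), it must be divisible by $p$ and be one of the
two smallest integers of the interval.
\item For even $n$, the undecided degrees lie in the part of $I_n(q)$ below
$q-2q/n^2+3$.
\item For $n=3$, apart from a bounded number of degrees for each $q$, the
undecided range is $q/3+3\leq d<2q/3+2$. A smooth surface of such a degree,
with a primitive relation of level $q$ and degree at most $q/3$, would have a
Picard group not generated by $\sO_X(1)$. We do not know whether such a
surface exists.
\end{enumerate}
\end{remark}

\end{document}
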